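# Every compact Riemannian manifold has smeary Fréchet means of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Tran, Eltzner and Huckemann that every compact Riemannian manifold carries a smeary distribution. More strongly, on every complete manifold that has a cut point, every rate $n^{-\gamma}$ with $0<\gamma<1/2$ is the exact convergence rate of the sample Fréchet mean for some absolutely continuous law with a unique global mean. The strong form of the conjecture, which asks for degeneracy in all directions, is false: we give ellipsoids of every dimension $m\ge4$ on which no probability measure is fully smeary. On compact symmetric spaces of rank one, full smeariness of every even order occurs.

## 1. Introduction

Let $M$ be a complete, connected, smooth Riemannian manifold without boundary, of dimension $m\ge1$. Put
$$c(q,x)=d(q,x)^2,\qquad F_\mu(q)=\int c(q,x)\,\mu(dx).$$
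A *Fréchet mean* of $\mu$ is a global minimizer $p$ of $F_\mu$. A *sample mean* $\hat p_n$ is a measurable choice of Fréchet mean for the empirical measure of $n$ independent observations.

Classically, $\hat p_n$ converges at rate $n^{-1/2}$ [BP]. Following [TEH], a law with unique mean $p$ is *smeary* if $\sup_n n\,\mathbb E\,d(\hat p_n,p)^2=\infty$. We call a local minimizer $p$ *fully smeary* if $F_\mu(q)-F_\mu(p)=o(d(p,q)^2)$.

### Previous results

- On the circle, Hotz and Huckemann [HH] found smeariness of arbitrarily high order. Logarithmic rates also occur there [HEH].
- On $S^m$ with $m\ge2$, Eltzner and Huckemann [EH] obtained the rate $n^{-1/6}$. Eltzner [E] and Tran [T] gave examples whose support avoids the cut locus. To my knowledge, no slower rate was known on these spheres.
- Pal [P] determined sharp support thresholds on spheres for *local* means with quartic degeneracy.
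- Nakabayashi [N] proved general nonstandard limit theorems and gave an anisotropic example on a flat torus.

Tran, Eltzner and Huckemann conjectured that "all compact spaces feature smeariness" [TEH, Conjecture 1(b)]. They obtained degeneracy in some directions when the sectional curvature is at most $K>0$ and there is a simply connected geodesic submanifold of constant curvature $K$. We settle the conjecture for all Riemannian manifolds.

### New results

Let $a>2$ and $1\le j\le m$. Say that $\mu$ has **type $(a,j)$ at $p$** if $p$ is its unique global Fréchet mean and, in some smooth chart $(t,w)\in\mathbb R^j\times\mathbb R^{m-j}$ centred at $p$,
$$F_\mu-F_\mu(p)=(1+o(1))\,(|t|^a+|w|^2).$$
The next proposition gives the statistical meaning of this condition. Its proof, in Section 7, is standard M-estimation as in [V, EH].

**Proposition 1.** *Let $\mu$ be absolutely continuous, compactly supported and of type $(a,j)$. In the chart above,*
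$$n^{1/(2a-2)}\,\hat p_n\ \Longrightarrow\ \big(|Z|^{-\frac{a-2}{a-1}}Z,\ 0\big),$$
*where $Z$ is a nondegenerate centred Gaussian vector in $\mathbb R^j$. In particular $n\,\mathbb E\,d(\hat p_n,p)^2\to\infty$.*

In the terminology of [EH], this is smeariness of order $a-2$.

**Theorem A.** *Let $\Omega\subset M$ be an open set containing a point with nonempty cut locus. There is $p\in\Omega$ such that, for every real $a>2$ and every $\varepsilon>0$, some absolutely continuous, compactly supported probability measure $\mu$ has type $(a,1)$ at $p$ and satisfies $\mu(B(p,\varepsilon))>1-\varepsilon$. If $a$ is an even integer, the density can be chosen $C^\infty$.*

This applies to every compact manifold, including negatively curved ones, and so proves the conjecture. It also applies to every complete manifold not diffeomorphic to $\mathbb R^m$. The cut point hypothesis cannot be dropped, since on a Cartan–Hadamard manifold $F_\mu(q)-F_\mu(p)\ge d(p,q)^2$ at the mean $p$.

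One could read the conjecture more strongly, as asking for full smeariness. The "power smeariness" of [TEH] is of this kind. That statement is false.

**Theorem B.** *Let $m\ge4$, let $\Lambda>\Lambda_m:=\frac{m-1}{m-3}$, and let*
$$M=\{(x^{(1)},x^{(2)})\in\mathbb R^2\times\mathbb R^{m-1}:\ |x^{(1)}|^2+\Lambda|x^{(2)}|^2=1\}.$$
*For every Borel probability measure $\mu$ on $M$ and every local minimizer $p$ of $F_\mu$, there is a unit vector $e\in T_pM$ with*
$$\liminf_{t\to0}\frac{F_\mu(\exp_p te)-F_\mu(p)}{t^2}\ \ge\ 1-\frac{\Lambda_m}{\Lambda}\ >0.$$

Thus changing the axes of the round sphere by a factor $1+O(1/m)$ eliminates full smeariness for all measures at once.

**Theorem C.** *Let $a\ge4$ be even.*

1. *Let $M$ be a compact symmetric space of rank one, such as a sphere, a real projective space or a Kendall planar shape space. For each $p\in M$ there are laws of type $(a,m)$ at $p$ with positive analytic densities arbitrarily close to uniform.*
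2. *For $p\in S^m$, $m\ge2$, and $\varepsilon>0$, there is a law of type $(a,m-1)$ at $p$ with smooth density supported in $B(p,\pi/2+\varepsilon)$.*

By [P, Theorem 6.1(i)], the radius $\pi/2$ is sharp. So Pal's threshold for directional smeariness holds for unique global means and for every even order.

To prove Theorem A we put most of the mass near $p$ and a small mass near a cut point, as in [TEH]. The main difficulty is that cut loci of smooth metrics can be very irregular, and can consist entirely of conjugate points. Section 2 finds a cut point at which $c$ has the singularity of a Euclidean norm. Section 3 solves the resulting Euclidean problem, and Section 4 transfers the solution to $M$.

## 2. A normal form at a suitable cut point

**Proposition 2.** *For $\Omega$ as in Theorem A, there are $p\in\Omega$, a cut point $x_0$ of $p$, an integer $1\le k\le m$, normal coordinates $u$ at $p$, and coordinates $x=(y,y')\in\mathbb R^k\times\mathbb R^{m-k}$ centred at $x_0$, with the following properties.*

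*(a) There are smooth functions $\sigma$ and $\tilde c$, with $\sigma(0,0)=0$, such that near $(p,x_0)$*
$$c(u,x)=\tilde c(u,y',\rho,\theta)\quad\text{when}\quad y=\sigma(u,y')+\rho\theta,\quad \rho\ge0,\ \theta\in S^{k-1}.$$
*Here $\tilde c$ is smooth up to $\rho=0$.*

*(b) Let $\Pi$ be the projection onto the first $k$ coordinates. There are $\kappa>0$ and vectors $\alpha,\alpha'$ such that, as $s\downarrow0$,*
$$c(su,sx)=c(0,0)+s\big(\langle\alpha,u\rangle+\langle\alpha',x\rangle-\kappa|\Pi u-y|\big)+o(s).$$

Step 3 below is the classical argument for cut points with exactly two minimizing geodesics (cf. [H]). Steps 2 and 4 use ideas from Warner's study of the regular conjugate locus [W].

*Proof.* **Step 1: setup.** For $\xi\in T_zM$, put $\gamma_\xi(s)=\exp_z(s\xi)$ for $|s|\le1$, and $E(\xi)=(\gamma_\xi(-1),\gamma_\xi(1))$. The *multiplicity* of $\xi$ is $\dim\ker dE_\xi$, which is the multiplicity of conjugacy of the endpoints.

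Let $D\subset TM$ be the closed set where $\gamma_\xi$ minimizes. Then $E|_D$ is proper, and $c(E(\xi))=4|\xi|^2$ on $D$. Let $D^\circ\subset D$ consist of the nonconjugate segments that are the only minimizer between their endpoints. It is standard that $D^\circ$ is open in $TM$ and that $sD\subset D^\circ$ for $0\le s<1$. Put $\Gamma=D\setminus D^\circ$, so that $E(\Gamma)$ is the set of cut pairs. Let $\Gamma_j\subset\Gamma$ be the part of multiplicity $j$.

Let $\Phi(q,x,z)=c(q,z)+c(z,x)$. Near $D$, the map $\xi\mapsto(E(\xi),z)$ identifies $TM$ with the regular level set $\{\nabla_z\Phi=0\}$, in a region where $\Phi$ is smooth. Put $H(\xi)=\nabla_z^2\Phi$.

On this level set $(q,z)$ are local coordinates, and $\partial x/\partial z=-\Phi_{zx}^{-1}H$. Hence
$$\ker dE=\{(0,0,\theta):\theta\in\ker H\},$$
and $\det dE$ is a nonvanishing multiple of $\det H$. For $\xi\in D$ the midpoint $z$ minimizes $\Phi(q,x,\cdot)$, so $H(\xi)\ge0$.

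For $\theta\ne0$, let $J_s$ be the broken Jacobi field along $\gamma_\xi$ with $J_s(0)=\theta$ and $J_s(\pm s)=0$. With $I$ denoting the index form,
$$H(s\xi)(\theta,\theta)=2s\,I_{[-s,s]}(J_s,J_s),\qquad \tfrac{d}{ds}I_{[-s,s]}(J_s,J_s)=-|J_s'(s)|^2-|J_s'(-s)|^2<0.$$
Therefore, for $\xi\in D$,
$$\tfrac d{ds}\big|_{s=1}H(s\xi)\ \text{ is negative definite on }\ker H(\xi).\tag{1}$$

**Step 2: $E(\Gamma_j)$ has Hausdorff dimension at most $2m-1-j$ for $j\ge1$.** Near $\xi\in\Gamma_j$, the sum $h$ of the $j$ lowest eigenvalues of $H$ is smooth, because of the spectral gap. By (1), its radial derivative is negative. So $S=\{h=0\}$ is a hypersurface, and it contains $\Gamma_j$ near $\xi$.

At a point of $\Gamma_j$, minimality of $z$ gives $\nabla_z^3\Phi(\theta,\theta,\theta)=0$ for $\theta\in\ker H$. This tensor is symmetric at a critical point, so it vanishes on $(\ker H)^3$. If $(e_i)$ is an orthonormal basis of $\ker H$, then
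$$dh(0,0,\theta)=\sum_i\nabla_z^3\Phi(\theta,e_i,e_i)=0\qquad(\theta\in\ker H).$$
Thus $\ker dE\subset TS$, and $E|_S$ has rank $2m-1-j$ at points of $\Gamma_j$. A smooth map sends the set where its rank is at most $r$ to a set of Hausdorff dimension at most $r$ [F, 3.4.3]. The claim follows.

Now let $\Gamma^\Omega=\{\xi\in\Gamma:\gamma_\xi(-1)\in\Omega\}$, which is nonempty. Let $\ell$ be the least multiplicity on $\Gamma^\Omega$, and put $k=\ell+1$.

**Step 3: the case $\ell=0$.** Let $\xi\in\Gamma^\Omega\cap\Gamma_0$. For small $\epsilon>0$ we have $(1-\epsilon)\xi\in D^\circ$ and $(1+\epsilon)\xi\notin D$. Both conditions are open, so every nearby ray in $TM$ meets $\Gamma$ near $\xi$. Since $E$ is a local diffeomorphism at $\xi$, the set $E(\Gamma^\Omega)$ has dimension at least $2m-1$ in every neighbourhood of $E(\xi)$.

By Step 2, some pair in $E(\Gamma^\Omega)$ therefore has only nonconjugate minimizers, necessarily finitely many. Near that pair $c=\min_i c_i$, where the $c_i$ are the smooth squared lengths of the continued geodesics.

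Where three of the $c_i$ agree, their $q$-gradients are distinct vectors of equal length, hence affinely independent. Such triple coincidences thus have codimension two. Applying the dimension bound again gives a pair $(p,x_0)$ with exactly two minimizers. Near it,
$$c=\tfrac12(c_1+c_2)-\tfrac12|c_1-c_2|,$$
and both partial gradients of $c_1-c_2$ are nonzero. This gives (a) and (b) with $k=1$.

**Step 4: the case $\ell\ge1$; smoothness in polar coordinates.** Let $\xi\in\Gamma^\Omega\cap\Gamma_\ell$. Multiplicity is upper semicontinuous, so $\Gamma=\Gamma_\ell\subset S$ near $\xi$.

Take a small coordinate ball about $\xi$ with $h$ as one coordinate. In the half-ball $\{h>0\}$, the set $D$ coincides with $D^\circ$, so it is relatively open and closed. It contains $s\xi$ for $s$ slightly below $1$, so it is the whole half-ball. Taking closures shows that $S\subset D$, and hence $S=\Gamma_\ell$, near $\xi$.

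Thus $\Gamma^\Omega\cap\Gamma_\ell$ is a hypersurface on which $E$ has constant rank $2m-k$. By Step 2, its image contains a pair $(p,x_0)$ outside $\bigcup_{j>\ell}E(\Gamma_j)$. The set $V=D\cap E^{-1}(p,x_0)$ lies in this hypersurface and is a compact $\ell$-manifold. Let $V_0$ be one of its components.

By the constant rank theorem, $E$ maps a neighbourhood in $\Gamma_\ell$ of each $\xi\in V_0$ submersively onto a submanifold of codimension $k$. The germ of this submanifold at $(p,x_0)$ is locally constant in $\xi$, hence constant on $V_0$. Call it $\mathcal C$.

Take any chart $(X,Y)\in\mathbb R^{2m-k}\times\mathbb R^k$ centred at $(p,x_0)$ with $\mathcal C=\{Y=0\}$. Near a point of $V_0$, parametrize $\Gamma_\ell$ as $\xi(X,\vartheta)$, $\vartheta\in\mathbb R^\ell$, so that $E(\xi(X,\vartheta))=(X,0)$. Write
$$E\big((1-s)\xi(X,\vartheta)\big)=(X+sX_1,\ sY_1)$$
with $X_1,Y_1$ smooth in $(X,\vartheta,s)$. The Jacobian determinant of this map is
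$$s^\ell\det(\partial_\vartheta Y_1,Y_1)\big|_{s=0}+O(s^{\ell+1}).$$
By (1), $\det H((1-s)\xi)$ vanishes to order exactly $\ell$. Hence $\det(\partial_\vartheta Y_1,Y_1)\neq0$ at $s=0$. It follows that
$$(X,\vartheta,s)\longmapsto\big(X+sX_1,\ Y_1/|Y_1|,\ s|Y_1|\big)\in\mathbb R^{2m-k}\times S^{\ell}\times[0,\infty)$$
is a local diffeomorphism of manifolds with boundary at $s=0$.

On $V_0$ we have $Y_1=-\frac d{ds}|_{s=1}Y(E(s\xi))$, so $Y_1/|Y_1|:V_0\to S^\ell$ is globally defined. This map is open and has compact image, so it is onto. Finally, $c\circ E=4(1-s)^2|\xi|^2$ is smooth in $(X,\vartheta,s)$ for $s\ge0$. Hence $c$ is smooth in $(X,Y/|Y|,|Y|)$ up to $|Y|=0$, in all directions.

**Step 5: the case $\ell\ge1$; the leading term.** By the first variation formula, the one-sided derivative of $c$ at $(p,x_0)$ is $\min_{\xi\in V}\langle A(\xi),\cdot\rangle$, where
$$A(\xi)=(A_1(\xi),A_2(\xi))=(-4\dot\gamma_\xi(-1),\,4\dot\gamma_\xi(1)).$$
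Since $c|_{\mathcal C}$ is smooth, this minimum is linear on $T\mathcal C$. So all the $A(\xi)$ agree on $T\mathcal C$, and they lie in an affine space $\mathcal A$ of dimension $k$.

Each $A_i$ is continuous, injective and of constant length on $V$. It therefore embeds the closed $(k-1)$-manifold $V_0$ into the intersection of a sphere with the $i$-th projection of $\mathcal A$. By invariance of domain, that projection has dimension $k$, and $A_i(V_0)$ is the whole intersection, a round $(k-1)$-sphere. Consequently
$$A(V)=\{(\alpha+\kappa\theta,\ \alpha'-\kappa L^*\theta):\theta\in\mathcal P,\ |\theta|=1\}$$
for a $k$-dimensional subspace $\mathcal P\subset T_pM$ and a linear surjection $L:T_{x_0}M\to\mathcal P$.

Choose coordinates with $\mathcal P=\mathbb R^k\times0$ and $L(y,y')=y$. This gives (b). It also gives $T\mathcal C=\{y=\Pi u\}$, so $\mathcal C$ is a graph $y=\sigma(u,y')$. Step 4, applied with $X=(u,y')$ and $Y=y-\sigma$, gives (a). ∎

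## 3. The Euclidean model

For $\beta\in C_c^\infty(\mathbb R^k)$, define the smooth function
$$U_\beta(z)=\int(|z-y|-|y|)\,\beta(y)\,dy,\qquad z=(t,w)\in\mathbb R\times\mathbb R^{k-1}.$$

**Lemma 3.** *Let $N\ge4$ be even. There is an even $\beta\ge0$ in $C_c^\infty(\mathbb R^k)$ such that $f=|z|^2-U_\beta$ has the following properties.*

1. *$f$ is even in $w$, and $D_w^2f$ is uniformly positive definite on $\mathbb R^k$.*
2. *$f(t,0)>0$ for $t\neq0$, and $f(t,0)$ vanishes to order exactly $N$ at $0$.*

*Moreover, there are $\beta_2,\dots,\beta_{N-1}\in C_c^\infty(\{\beta>0\})$ with $\partial_t^iU_{\beta_j}(0)=\delta_{ij}$ for $2\le i,j\le N-1$.*

*Proof.* Fix an even smooth cutoff $0\le\chi\le1$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. For an even polynomial $P$ of degree at most $N-4$, put
$$g_P(t)=\chi(t)\big(1-t^{N-2}-P(t)\big).$$
If $k=1$, then $U_\beta''=2\beta$, and $\beta=g_0$ has all the required properties. Assume $k\ge2$.

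*First we make the Hessian degenerate.* Take a nonzero smooth radial bump that is nonincreasing in the radius. Its one-dimensional marginal $\psi$ is maximal at $0$. Let $\beta^0$ be the density of its image under $\operatorname{diag}(\frac12,1,\dots,1)$.

The marginal of $\beta^0$ in a direction $\theta\in S^{k-1}$ is $\psi(\cdot/s_\theta)/s_\theta$, where $s_\theta=(1-\frac34\theta_1^2)^{1/2}$. Since $|z|=C\int_{S^{k-1}}|\langle z,\theta\rangle|\,d\theta$,
$$D^2U_{\beta^0}(z)=2C\int\theta\theta^{\mathsf T}\,\psi\big(\langle z,\theta\rangle/s_\theta\big)\,s_\theta^{-1}\,d\theta\ \le\ D^2U_{\beta^0}(0).$$
The matrix on the right is diagonal. Its first entry is strictly the largest, because $s_\theta^{-1}$ increases with $\theta_1^2$. Multiply $\beta^0$ by a constant so that this entry equals $2$. Then $f_0=|z|^2-U_{\beta^0}$ is convex, $D_w^2f_0$ is uniformly positive definite, and $\partial_t^2f_0(0)=0$.

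*Next we raise the order of vanishing.* Let $\omega_\rho$ be a radial mollifier of width $\rho$ on $\mathbb R^{k-1}$, and put $\beta^1(y)=g_P(y_1)\omega_\rho(y_2,\dots,y_k)$. Then $\partial_t^2U_{\beta^1}(t,0)=2(g_P*K_\rho)(t)$, where
$$K_\rho(t)=\frac12\int\frac{|v|^2}{(t^2+|v|^2)^{3/2}}\,\omega_\rho(v)\,dv$$
is an even approximate identity. For $0<\eta<1$ and $r>0$, set
$$\beta=(1-\eta)\beta^0+\eta\,r^{1-k}\beta^1(\cdot/r).$$
Then $f=(1-\eta)f_0+\eta\big(|z|^2-r^2U_{\beta^1}(z/r)\big)$. On the axis, $\partial_t^2f(r\tau,0)=2\eta\,h(\tau)$, where
$$h=1-g_P*K_\rho+e,\qquad e(\tau)=\tfrac{1-\eta}{2\eta}\,\partial_t^2f_0(r\tau,0)\ge0.$$

The function $h$ is even, so the conditions $h^{(i)}(0)=0$ for $i<N-2$ form a square linear system for $P$. In the limiting case $\rho=0$, $e=0$, we have $h=\tau^{N-2}+P$ near $0$. Thus, if $\rho$ and $\|e\|_{C^{N-2}[-1,1]}$ are small, the system has a small solution $P$. For this $P$:

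- $g_P\ge0$;
- $h^{(N-2)}>0$ on $[-\frac14,\frac14]$;
- $h>0$ outside that interval, because $1-g_0\ge4^{2-N}$ there and $e\ge0$.

These facts give property 2.

Choose the parameters in the following order. First fix a small $\rho$. The Hessian of $U_{\beta^1}$ is then bounded on $\mathbb R^k$, uniformly for small $P$. So we can fix $\eta$ small enough that property 1 holds for every $r$. Finally take $r$ small, which makes $e$ small in $C^{N-2}[-1,1]$.

For the last assertion, consider the functions $y\mapsto\partial_t^i|te_1-y|\big|_{t=0}$ for $2\le i\le N-1$. They are analytic on the connected set $\mathbb R^k\setminus\{0\}$, not identically zero, and homogeneous of distinct degrees. They are therefore linearly independent on $\{\beta>0\}\setminus\{0\}$, and the $\beta_j$ exist by duality. ∎

## 4. Proof of Theorem A

Fix the data of Proposition 2, and write $u=(t,w)\in\mathbb R\times\mathbb R^{m-1}$. We construct finite measures and normalize them at the end; normalization does not change the type.

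### 4.1 Two lemmas

For $b\in C_c^\infty(\mathbb R^m)$, let $\bar b(y)=\int b(y,y')\,dy'$. Let $b^{(s)}$ be the image of $b(x)\,dx$ under $x\mapsto sx$, regarded as a measure near $x_0$. Put
$$G_b(s,u)=\frac1s\int\big[c(su,sx)-c(0,sx)\big]\,b(x)\,dx.$$

**Lemma 4.** *For $u$ in any bounded set, $G_b$ extends smoothly to $s=0$, and*
$$G_b(0,u)=\langle\alpha,u\rangle\textstyle\int b-\kappa\,U_{\bar b}(\Pi u).$$

*Proof.* Put $\sigma_s=\sigma(su,sy')/s$ and substitute $y=\sigma_s+\rho\theta$. Then $s^{-1}\int[c(su,sx)-c(0,0)]\,b\,dx$ equals
$$\int\frac{\tilde c(su,sy',s\rho,\theta)-\tilde c(0,0,0,\theta)}{s}\;b(\sigma_s+\rho\theta,y')\,\rho^{k-1}\,d\rho\,d\theta\,dy'.$$
Both $\sigma_s$ and the difference quotient are smooth up to $s=0$, and the integration is over a bounded set. This proves smoothness. The value at $s=0$ follows from Proposition 2(b) by dominated convergence. ∎

Next, consider a jointly smooth family $f_{\epsilon,\lambda}(u)$, defined near $u=0$, with $\epsilon\ge0$ and $\lambda\in\mathbb R^{m+N-2}$. Assume $f_{\epsilon,\lambda}(0)=0$. Near a parameter value at which $\nabla f(0)=0$ and $D_w^2f(0)>0$, solve $\partial_wf=0$ by $w=W(t)$. Put
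$$\phi(t)=f(t,W(t)),\qquad\mathcal J(\epsilon,\lambda)=\big(\nabla f(0),\phi''(0),\dots,\phi^{(N-1)}(0)\big).$$
Call such a parameter value *regular* if $\mathcal J=0$, $\partial_\lambda\mathcal J$ is invertible, and $\phi^{(N)}(0)>0$.

**Lemma 5.** *Let $N$ be even and let $(0,\lambda_0)$ be regular. For small $\epsilon$ there are regular values $(\epsilon,\lambda(\epsilon))$ with $\lambda(\epsilon)\to\lambda_0$. At these values,*
$$f\ge c_0\big(t^N+|w-W(t)|^2\big)$$
*on a neighbourhood of $0$, where the neighbourhood and $c_0>0$ do not depend on $\epsilon$. Also, with $\tilde w=w-W(t)$,*
$$f=\phi(t)+\big(\tfrac12+o(1)\big)D_w^2f(0)[\tilde w,\tilde w]\qquad(u\to0).\tag{2}$$

*Proof.* Apply the implicit function theorem to $\mathcal J$. When $\mathcal J=0$ we have $W(0)=0$, and all derivatives of $\phi$ of order below $N$ vanish at $0$. The inequalities $\phi^{(N)}>0$ and $D_w^2f>0$ persist uniformly on a fixed neighbourhood. Taylor's formula in $t$ and in $w$ gives both conclusions. ∎

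### 4.2 Even exponents

Let $N\ge4$ be even, and take $\beta,\beta_i$ from Lemma 3. Fix smooth compactly supported probability densities $\chi$ on $\mathbb R^{m-k}$ and $\omega$ on $\mathbb R^m$, with $\omega$ even. For $\lambda=(\zeta,\lambda_2,\dots,\lambda_{N-1})$ with $\zeta\in\mathbb R^m$, put
$$\beta_\lambda=\beta+\sum_i\lambda_i\beta_i,\qquad b_\lambda(y,y')=\kappa^{-1}\beta_\lambda(y)\chi(y').$$
These are nonnegative when the $\lambda_i$ are small. Let $\omega_{\delta,\zeta}$ be the image of $\omega(v)\,dv$ under $v\mapsto\exp_p(\delta(v+\zeta))$. Define
$$\mu_{\delta,\lambda}=\omega_{\delta,\zeta}+\delta\,b_\lambda^{(\delta)},\qquad f_{\delta,\lambda}(u)=\delta^{-2}\big[F_{\mu_{\delta,\lambda}}(\exp_p\delta u)-F_{\mu_{\delta,\lambda}}(p)\big].$$

The function $\delta^{-2}c(\exp_p\delta u,\exp_p\delta v)$ extends smoothly to $\delta=0$, where it equals $|u-v|^2$. Together with Lemma 4, this shows that $f_{\delta,\lambda}$ is jointly smooth up to $\delta=0$ on bounded sets, with
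$$f_{0,\lambda}(u)=|u|^2+\Big\langle\alpha{\textstyle\int} b_\lambda-2\zeta,\ u\Big\rangle-U_{\beta_\lambda}(\Pi u).$$

Let $\lambda_0$ be given by $\lambda_i=0$ and the value of $\zeta$ that cancels the linear term. By Lemma 3, $f_{0,\lambda_0}>0$ away from $0$, and $W\equiv0$.

At this parameter value, $\partial_\lambda\phi(t)=\partial_\lambda f(t,0)$. Hence $\partial_\lambda\mathcal J$ is block triangular with diagonal blocks $-2I_m$ and $-I_{N-2}$. So $(0,\lambda_0)$ is regular. Take $\lambda=\lambda(\delta)$ from Lemma 5.

We check that $p$ is the unique global minimizer for $\mu=\mu_{\delta,\lambda(\delta)}$. The triangle inequality gives
$$c(q,x)-c(p,x)\ge d(p,q)^2-2d(p,q)\,d(p,x).$$
Since $\int d(p,x)\,d\mu\le C\delta$ and $\mu(M)\ge1$,
$$F_\mu(q)-F_\mu(p)\ge d(p,q)^2-2C\delta\,d(p,q).\tag{3}$$
It remains to consider $q=\exp_p\delta u$ with $0<|u|\le2C$. On a fixed neighbourhood of $0$, Lemma 5 gives $f_{\delta,\lambda(\delta)}(u)>0$. On the rest of this ball, positivity for small $\delta$ follows from uniform convergence to $f_{0,\lambda_0}$.

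By (2), $\mu$ has type $(N,1)$. Its density is smooth, and all but $O(\delta)$ of its mass lies within $O(\delta)$ of $p$. This proves Theorem A for even $a$.

### 4.3 All other exponents

**Lemma 6.** *Suppose $a>2$ is not an even integer. There is a finite, nonnegative, absolutely continuous, compactly supported measure $\nu$ with*
$$F_\nu(\exp_pu)-F_\nu(p)=P(u)+\Psi(u)+o(|u|^a).$$
*Here $P$ is smooth, and $\Psi$ is continuous, even and homogeneous of degree $a$, with $\Psi(e_1)>0$.*

*Proof.* Let $J\ge2$ be the even integer with $J<a<J+2$. Write $T_i$ for the Taylor polynomial of degree $i$ at $0$. For an even $b\ge0$ in $C_c^\infty(\mathbb R^m\setminus\{0\})$ and small $s_0$, put $\nu_b=\int_0^{s_0}s^{a-2}b^{(s)}\,ds$. Then
$$F_{\nu_b}(\exp_pu)-F_{\nu_b}(p)=\int_0^{s_0}s^{a-1}G_b(s,u/s)\,ds.\tag{4}$$

The function $G_b(0,\cdot)$ is the sum of a linear and an even function. So the Taylor coefficients of $G_b(s,\cdot)$ of degree $J+1$ are $O(s)$. The contribution of $T_{J+1}G_b$ to (4) therefore converges, and it is a polynomial in $u$.

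The remainder $R=G_b-T_{J+1}G_b$ satisfies
$$|R(s,v)|\le C\min(|v|^J,|v|^{J+2})\qquad\text{for }s|v|\le1.$$
For $|v|\le1$ this is Taylor's theorem. For $|v|\ge1$, use the Lipschitz bound $|G_b(s,v)|\le C|v|$ and the inequality $s|v|^{J+1}\le|v|^J$.

Substitute $s=|u|r$ and apply dominated convergence. The remainder contributes $\Psi_b(u)+o(|u|^a)$ to (4), where
$$\Psi_b(u)=\int_0^\infty r^{a-1}R(0,u/r)\,dr.$$
This function is continuous, even and homogeneous of degree $a$. Two integrations by parts give
$$\Psi_b(e_1)=-\frac{\kappa}{a(a-1)}\,\mathcal M\big[\partial_t^2U_{\bar b}(te_1)\big],\qquad\mathcal M[g]:=\int_0^\infty t^{1-a}(g-T_{J-2}g)\,dt.$$
It remains to arrange the sign.

*Case $k\ge2$.* Let $K(t)=(1+t^2)^{-3/2}$. Write $K(t)=\int_{\mathbb R}\hat K(\xi)\cos(t\xi)\,d\xi$, where $\hat K$ is even, continuous and rapidly decreasing. Then
$$\varphi(\tau):=\mathcal M\Big[\tfrac12K(\cdot-\tau)+\tfrac12K(\cdot+\tau)\Big]=\mathcal M[\cos]\int|\xi|^{a-2}\hat K(\xi)\cos(\tau\xi)\,d\xi.$$
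Here $\mathcal M[\cos]\ne0$, because each Taylor remainder of the cosine has constant sign.

So $\varphi$ is the Fourier transform of a nonzero, continuous, integrable function that vanishes at $0$. If $\varphi\ge0$, Gaussian summation and monotone convergence would give $\int\varphi=0$, and hence $\varphi\equiv0$. This is impossible, so $\varphi(\tau)<0$ for some $\tau$.

Now $\partial_t^2|te_1-y|=K(t-\tau)$ at $y=\tau e_1+e_2$. Concentrating $\bar b$ near $\pm(\tau e_1+e_2)$ therefore gives $\Psi_b(e_1)>0$. Take $\nu=\nu_b$.

*Case $k=1$.* Here $U_{\bar b}''=2\bar b$. Taking $\bar b\not\equiv0$ to vanish near $0$ gives $\Psi_b(e_1)<0$. We subtract $\nu_b$ from a larger measure whose Fréchet function is smooth.

The density of $\nu_b$ is at most $C|x|^{a-1-m}$. Let $\gamma=\max(0,m+1-a)$, and let $\chi_1$ be a smooth cutoff near $x_0$ that equals $1$ on the support of $\nu_b$. For large $C'$, the measure $\nu'=C'\chi_1(x)|y'|^{-\gamma}\,dx$ dominates $\nu_b$. It is finite because $\gamma<m-1$ when $m\ge2$. When $m=1$ we have $\gamma=0$ and omit the factor.

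The substitution $y=\sigma(u,y')+\rho\theta$ shows that $F_{\nu'}$ is smooth near $p$. Take $\nu=\nu'-\nu_b$. ∎

We now finish the proof of Theorem A. Write $F_\nu-F_\nu(p)=P+R_1$, so that $R_1=\Psi+o(|u|^a)$. Choose $\tau>0$ such that $\Psi>0$ on the cone $\{|w|\le2\tau|t|\}\setminus\{0\}$.

Take an even $N>a$ in §4.2, and fix $\delta$ so small that $|W'(0)|<\tau/2$. The measure $\mu=\mu_{\delta,\lambda}+\eta\nu$ satisfies
$$F_\mu(\exp_pu)-F_\mu(p)=\big[\delta^2f_{\delta,\lambda}(u/\delta)+\eta P(u)\big]+\eta R_1(u).$$
The bracket is a smooth family in $(\eta,\lambda)$, and $(0,\lambda(\delta))$ is regular for it. Choose $\lambda$ as a function of $\eta$ by Lemma 5.

On a neighbourhood of $0$ independent of small $\eta$, the bracket is at least $c_0(t^N+|w-W(t)|^2)$, and $|W(t)|\le\tau|t|$. After shrinking this neighbourhood, $R_1>0$ inside the cone. Outside the cone the bracket is at least $c_1|u|^2$, which exceeds $\eta|R_1|$ for small $\eta$. So $F_\mu>F_\mu(p)$ on the punctured neighbourhood.

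Outside that neighbourhood, §4.2 and (3) give $F_\mu-F_\mu(p)\ge c_2(1+d(p,\cdot)^2)$ when $\eta=0$. The change in $F_\mu-F_\mu(p)$ is $o(1)(1+d(p,\cdot)^2)$ as $\eta\to0$. Thus $p$ is the unique global mean for small $\eta>0$.

Finally, use the coordinates $(t,\tilde w)$ of (2), and put $v=(1,W'(0))$, so that $\Psi(v)>0$. Then
$$R_1=\Psi(v)|t|^a+o(|t|^a+|\tilde w|^2).$$
To see this, use continuity and evenness of $\Psi$ where $|\tilde w|\le\epsilon|t|$, and the bound $|R_1|+|t|^a\le C_\epsilon|\tilde w|^a$ elsewhere. Since $N>a$, (2) now shows that $\mu$ has type $(a,1)$. Taking $\delta$ and $\eta$ small gives the concentration statement. ∎

## 5. Proof of Theorem B

Let $Q=\operatorname{diag}(I_2,\Lambda I_{m-1})$, so that $M=\{\langle Qx,x\rangle=1\}$. For each $x\in M$, choose measurably a minimizing geodesic $\gamma=\gamma_x:[0,1]\to M$ from $x$ to $p$. Dots denote derivatives in $\mathbb R^{m+1}$. The geodesic equation is
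$$\ddot\gamma=-\kappa Q\gamma,\qquad\kappa(s)=\langle Q\dot\gamma,\dot\gamma\rangle/|Q\gamma|^2\ge0.$$
For $J:[0,1]\to\mathbb R^{m+1}$, put
$$I(J)=\int_0^1\big(|\dot J|^2-\kappa\langle QJ,J\rangle\big)\,ds.$$
By the Gauss equation, the restriction of $I$ to tangent fields is the index form. Define
$$\Delta_x=1-\inf\Big\{\int_0^1(\dot j^2-\Lambda\kappa j^2)\,ds:\ j\in C^1[0,1],\ j(0)=0,\ j(1)=1\Big\}\in[0,\infty].$$

Since $M$ has nonnegative curvature, Toponogov's theorem gives, for small $u\in T_pM$,
$$c(\exp_pu,x)\le c(p,x)+2\langle\dot\gamma_x(1),u\rangle+|u|^2.\tag{5}$$
Local minimality of $p$ therefore forces $\int\dot\gamma_x(1)\,d\mu=0$.

**Step 1: $\int\Delta_x\,d\mu\le\Lambda_m$.** The component $\gamma^{(2)}$ solves $\ddot\gamma^{(2)}=-\Lambda\kappa\gamma^{(2)}$, so it stays in a subspace of dimension at most two. Let $N_x\subset0\times\mathbb R^{m-1}$ be the orthogonal complement of that subspace. Then $\dim N_x\ge m-3$.

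Constant vectors in $N_x$ are tangent and parallel along $\gamma$. In particular
$$N_x\subset T:=T_pM\cap(0\times\mathbb R^{m-1}).$$

For $e\in T$, write $e=e_N+e_\perp$ with $e_N\in N_x$ and $e_\perp\perp N_x$. Let $e_\perp(s)$ be the parallel field ending at $e_\perp$, and consider
$$J(s)=j(s)e_N+s\,e_\perp(s).$$
Since $e_\perp(s)\perp e_N$ for all $s$ and $Qe_N=\Lambda e_N$, the cross term in $I(J)$ vanishes. Nonnegative curvature gives $I(s\,e_\perp(s))\le|e_\perp|^2$. The second variation formula, optimized over $j$, yields
$$\limsup_{t\to0}\frac{c(\exp_pte,x)-c(p,x)-2t\langle\dot\gamma_x(1),e\rangle}{t^2}\le|e|^2-\Delta_x|e_N|^2,$$
with the convention $\infty\cdot0=0$.

By (5) these quotients are at most $|e|^2$, so the reverse Fatou lemma applies. Local minimality then gives $\int\Delta_x|e_N|^2\,d\mu\le|e|^2$. Summing over an orthonormal basis of $T$ gives
$$(m-3)\int\Delta_x\,d\mu\le\dim T\le m-1.$$

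**Step 2: a global lower bound.** Let $\gamma+J$ be a minimizing geodesic from $x$ to any $q\in M$, so that $J(0)=0$ and $J(1)=q-p$. Both curves lie in $M$, so $2\langle Q\gamma,J\rangle=-\langle QJ,J\rangle$. Expanding the energy and integrating by parts gives the exact identity
$$c(q,x)=c(p,x)+2\langle\dot\gamma_x(1),q-p\rangle+I(J).$$

For $\mu$-almost every $x$ we have $\Delta_x<\infty$. For such $x$, every scalar function $j$ with $j(0)=0$ satisfies
$$\int(\dot j^2-\Lambda\kappa j^2)\ge(1-\Delta_x)\,j(1)^2.$$
This follows by scaling if $j(1)\neq0$, and by continuity if $j(1)=0$. Since $\int\dot j^2\ge j(1)^2$, it follows also that
$$\int(\dot j^2-\kappa j^2)=\Big(1-\frac1\Lambda\Big)\int\dot j^2+\frac1\Lambda\int(\dot j^2-\Lambda\kappa j^2)\ge\Big(1-\frac{\Delta_x}\Lambda\Big)j(1)^2.$$
Apply these inequalities to the coordinates of $J$ and integrate in $x$. By Step 1,
$$F_\mu(q)-F_\mu(p)\ge\Big(1-\frac{\Lambda_m}\Lambda\Big)|q^{(1)}-p^{(1)}|^2-(\Lambda_m-1)\,|q^{(2)}-p^{(2)}|^2.$$

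The hyperplane $T_pM$ meets $\mathbb R^2\times0$ in at least a line. Take a unit vector $e$ in the intersection, and put $q=\exp_pte$. Then $|q^{(1)}-p^{(1)}|=|t|+O(t^2)$ and $|q^{(2)}-p^{(2)}|=O(t^2)$. The theorem follows. ∎

## 6. Proof of Theorem C

Let $\Sigma$ be a circle or a compact symmetric space of rank one, scaled to have diameter $\pi$. Give it its normalized volume measure.

**Lemma 7.** *Let $h(s)=\sum_{i\ge0}h_i(1-s)^i$ converge uniformly on $[-1,1]$, with $h_i>0$ for all $i\ge1$. Let $p\in\Sigma$ and let $j\ge1$ be an integer. For small $\eta>0$ there is a positive analytic probability density $g=1+\eta g_1$ such that*
$$\int_\Sigma h(\cos d(q,x))\,g(x)\,dx=\mathrm{const}+\eta\,(1-\cos d(p,q))^j.$$

*Proof.* The zonal spherical functions of $\Sigma$ are multiples of $P_l(\cos d(p,\cdot))$, where the $P_l$ are Jacobi polynomials. Their weight $\varpi$ is the density of $\cos d(p,\cdot)$ under the volume measure [G]. The integral operator in the lemma multiplies the $l$-th such function by
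$$P_l(1)^{-1}\int hP_l\,\varpi.$$
By Rodrigues' formula, $(-1)^l\int(1-s)^iP_l\,\varpi$ is zero for $i<l$ and positive for $i\ge l$. So the multiplier is nonzero for every $l\ge1$.

Expand $(1-s)^j$ in $P_0,\dots,P_j$, drop the constant term, and divide each remaining coefficient by its multiplier. This defines $g_1$. ∎

**Part 1.** Apply the lemma with $\Sigma=M$, $j=a/2$ and
$$h(s)=\arccos^2s=\sum_{i\ge1}\frac{2^{i+1}}{i^2\binom{2i}i}(1-s)^i.$$
Then $F_\mu=\mathrm{const}+\eta(1-\cos d(p,\cdot))^{a/2}$, so $\mu$ has type $(a,m)$.

**Part 2.** Write points of $S^m$ as $(\sin\tau,\ \cos\tau\;\omega)$, with $|\tau|\le\pi/2$ and $\omega\in S^{m-1}$. Place $p$ on the equator $\tau=0$. Let $\mu$ be the law of $(\pm\sqrt{1-\rho^2},\ \rho\,\omega')$, with three independent ingredients:

- a fair sign;
- a variable $\rho$ with smooth density compactly supported in $(0,\varepsilon')$;
- a variable $\omega'$ with smooth density $g$ on $S^{m-1}$.

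Then $F_\mu$ is even in $\tau$. As $\varepsilon'\to0$, it converges to $\pi^2/4+\tau^2$ uniformly on $S^m$, and in $C^2$ on $\{|\tau|\le1\}$. Both convergences are uniform in $g$. So for small $\varepsilon'$,
$$F_\mu(\tau,\omega)\ge F_\mu(0,\omega)+\tau^2/2,$$
and the support of $\mu$ lies in $B(p,\pi/2+\varepsilon)$.

On the equator,
$$F_\mu(0,\omega)=\int h(\langle\omega,\omega'\rangle)\,g(\omega')\,d\omega',\qquad h(s)=\mathbb E\arccos^2(\rho s).$$
Since $1-\rho s=(1-\rho)+\rho(1-s)$, this $h$ satisfies the hypothesis of Lemma 7. Choose $g$ by that lemma, with $\Sigma=S^{m-1}$ and $j=a/2$. Then $p$ is the unique global mean. As $F_\mu$ is smooth near $p$ and even in $\tau$, the type is $(a,m-1)$. ∎

## 7. Proof of Proposition 1

Sample means are consistent [BP, Part I], so we may work in the chart. Let $F_n$ be the empirical Fréchet function, and put
$$\epsilon_n=n^{-1/(2a-2)},\qquad\mathbb G_n(u)=\sqrt n\,\big[(F_n-F_\mu)(u)-(F_n-F_\mu)(0)\big].$$
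The functions $c(\cdot,x)$ are uniformly Lipschitz near $p$ for $x$ in the support of $\mu$. By Hoeffding's inequality, $\mathbb G_n$ has sub-Gaussian increments with respect to Euclidean distance. Dudley's entropy bound gives $\mathbb E\sup_{|u|\le r}|\mathbb G_n(u)|\le Cr$. It also gives tightness of the processes $h\mapsto\mathbb G_n(\epsilon_nh)/\epsilon_n$ for locally uniform convergence.

Since $F_\mu(u)-F_\mu(0)\ge c_0|u|^a$ near $0$, the event $2^{i-1}\epsilon_n<|\hat p_n|\le2^i\epsilon_n$ forces
$$\sup_{|u|\le2^i\epsilon_n}|\mathbb G_n(u)|\ge c_1\,2^{ia}\epsilon_n.$$
This has probability at most $C2^{-i(a-1)}$. Summing over $i$ shows that $\hat p_n/\epsilon_n$ is tight.

The cut locus of $p$ is a null set, so $c(\cdot,X_i)$ is almost surely differentiable at $0$. Its gradient has mean zero because $p$ is a minimizer. Its covariance is nondegenerate because $\mu$ is absolutely continuous. Hence
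$$Z_n=-\frac1{a\sqrt n}\sum_{i=1}^n\nabla c(0,X_i)$$
converges in law to a nondegenerate centred Gaussian. By dominated convergence of variances, together with tightness,
$$\mathbb G_n(\epsilon_nh)/\epsilon_n=-a\langle Z_n,h\rangle+o_P(1)$$
locally uniformly in $h$. Therefore, for bounded $h=(t,w)$,
$$\epsilon_n^{-a}\big[F_n(\epsilon_nh)-F_n(0)\big]=(1+o(1))\big(|t|^a+\epsilon_n^{2-a}|w|^2\big)-a\langle Z_n,h\rangle+o_P(1).$$

Since $\epsilon_n^{2-a}\to\infty$, the $w$-component of $\hat p_n/\epsilon_n$ tends to $0$ in probability. Let $Z$ be the limit in law of the $t$-component of $Z_n$. The $t$-component of $\hat p_n/\epsilon_n$ converges in law to the unique minimizer of $|t|^a-a\langle Z,t\rangle$, which is $|Z|^{-(a-2)/(a-1)}Z$. The last assertion follows from Fatou's lemma, since $n\epsilon_n^2\to\infty$. ∎

**What remains open.** We do not know whether every compact manifold of dimension two or three admits full smeariness. We also do not know whether the point $p$ in Theorem A can be any point with nonempty cut locus; the proof gives a dense set of such points.

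## References

[BP] R. Bhattacharya, V. Patrangenaru, Large sample theory of intrinsic and extrinsic sample means on manifolds I, II, *Ann. Statist.* 31 (2003) and 33 (2005).

[E] B. Eltzner, Geometrical smeariness – a new phenomenon of Fréchet means, *Bernoulli* 28 (2022), 239–254.

[EH] B. Eltzner, S. Huckemann, A smeary central limit theorem for manifolds with application to high-dimensional spheres, *Ann. Statist.* 47 (2019), 3360–3381.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[G] R. Gangolli, Positive definite kernels on homogeneous spaces and certain stochastic processes related to Lévy's Brownian motion of several parameters, *Ann. Inst. H. Poincaré B* 3 (1967).

[H] J. Hebda, Parallel translation of curvature along geodesics, *Trans. Amer. Math. Soc.* 299 (1987).

[HEH] S. Hundrieser, B. Eltzner, S. Huckemann, A lower bound for estimating Fréchet means, arXiv:2402.12290.

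[HH] T. Hotz, S. Huckemann, Intrinsic means on the circle: uniqueness, locus and asymptotics, *Ann. Inst. Statist. Math.* 67 (2015), 177–193.

[N] Y. Nakabayashi, Gaussian fluctuations of the gradient of the Fréchet function and nonstandard asymptotics of sample Fréchet means, arXiv:2610.28301.

[P] S. Pal, Sharp support thresholds for smeariness of absolutely continuous measures on spheres, arXiv:2606.02144.

[T] D. Tran, Behavior of Fréchet mean and central limit theorems on spheres, arXiv:1911.01985.

[TEH] D. Tran, B. Eltzner, S. Huckemann, Smeariness begets finite sample smeariness, *Geometric Science of Information* (2021), 29–36; arXiv:2103.00469.

[V] A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.

[W] F. Warner, The conjugate locus of a Riemannian manifold, *Amer. J. Math.* 87 (1965).
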